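\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title[A short proof for hook monomial immanants]{A short proof of the nonnegativity of hook monomial immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi^\lambda[A]$ denote the monomial immanant of a real square matrix $A$ indexed by a partition $\lambda$. Stembridge [Canad. J. Math. 44 (1992), pp. 1079--1099] asked whether $\phi^\lambda[A]\geq0$ as soon as $A$ has no negative minor of order at most the length of $\lambda$. Dong, Wu and Gao proved this for hooks, using multivariate generating functions. We give a short proof of their theorem. It is a single induction on finite sums over paths, in which one removes either the first or the last step of a path.
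\end{abstract}

\subjclass[2020]{15A15; 05E05; 15A45; 15B48}
\keywords{Monomial immanants; Hook partitions; Total nonnegativity; Schur complements}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Monomial immanants and nonnegative minors}

A class function $f$ on the symmetric group $\Sym_n$ assigns to each real $n\times n$ matrix $A=(a_{ij})$ the \emph{immanant}
\[
 f[A]=\sum_{\sigma\in\Sym_n}f(\sigma)\prod_{i=1}^n a_{i\sigma(i)}.
\]
For a partition $\lambda\vdash n$, let $\phi^\lambda$ be the class function whose Frobenius characteristic is the monomial symmetric function $m_\lambda$. Equivalently, the $\phi^\lambda$ are dual to the Young permutation characters. The numbers $\phi^\lambda[A]$ are the \emph{monomial immanants} of $A$.

We write $A\in\TP_r$ when no minor of $A$ of order at most $r$ is negative, so vanishing minors are permitted. A matrix lying in $\TP_r$ for every $r$ is \emph{totally nonnegative}.

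\subsection{Stembridge's question and earlier work}

In 1992 Stembridge made the following conjecture and asked about a sharper form of it.

\begin{conjecture}[{\cite[Conjecture~2.1]{ste}}]\label{con}
All monomial immanants of a totally nonnegative matrix are nonnegative.
\end{conjecture}

\begin{problem}[{\cite[Question~2.9]{ste}}]\label{prob}
Suppose that $\lambda\vdash n$ has at most $r$ parts. Is $\phi^\lambda[A]\geq0$ for every $n\times n$ matrix $A\in\TP_r$?
\end{problem}

Stembridge himself treated rectangles and the shape $(2,1^{n-2})$ \cite[Theorems~2.7 and~2.8]{ste}. Conjecture~\ref{con} was obtained for shapes with at most two columns by Clearman, Shelton and Skandera \cite{css}. Recent preprints of Pylyavskyy \cite{pyl} and of Mangudy Venkata Ganesh and Nguyen \cite{gn} treat at most four columns and two rows, respectively. Pylyavskyy \cite[Section~1.2]{pyl} also reports that a preprint of Tang, which we have not seen, claims Conjecture~\ref{con} for all shapes.

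Dong, Wu and Gao \cite{dwg} solved Problem~\ref{prob} for hooks. They split the immanant into cycle sums with a marked vertex and encode these as squarefree coefficients of a power series. Block elimination then gives a recurrence, and the factorization of a quotient of series shows that its coefficients are nonnegative.

McNulty later proved that hook monomial immanants are nonnegative combinations of Kazhdan--Lusztig immanants \cite{mcn1}, and then proved Haiman's graded conjecture \cite[Conjecture~2.1]{hai} for hooks \cite{mcn2}. These proofs rely on intersection cohomology. They give the hook case of Conjecture~\ref{con} but not that of Problem~\ref{prob}, because the Kazhdan--Lusztig immanants that occur can be negative under the weaker hypothesis \cite[Section~1]{mcn1}.

\subsection{Main result and contributions}

We give a new proof of the following theorem. The only earlier proof of it that we know is the original one.

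\begin{theorem}[Dong--Wu--Gao \cite{dwg}]\label{thm}
If $a\geq1$ and $k\geq0$, then every real square matrix $A\in\TP_{k+1}$ of order $n=a+k$ satisfies
\[
 \phi^{(a,1^k)}[A]\geq0.
\]
\end{theorem}

The proof assumes only elementary properties of determinants and of the Frobenius characteristic. It keeps two ideas from \cite{dwg}: proving nonnegativity one marked vertex at a time, and taking a Schur complement at the first or last index. The facts needed for these two steps, Lemmas~\ref{lem:hook} and~\ref{lem:schur}, are known, and we include their short proofs.

The simplification is in the main part of the argument. The generating functions, formal resolvents, block identities and transfer series of \cite[Sections~2.3 and~2.4]{dwg} are not needed, nor is the subsequent coefficient extraction. They are replaced by the induction in Proposition~\ref{prop}, whose only computation is the one-line identity \eqref{eq:split}.

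\subsection{Basic ideas of the proof}

We cut the marked cycle open. This gives a signed sum $F_k^A(i,j;S)$ over paths from $i$ to $j$ with interior vertices in $S$, which can be expanded by the first step of the path or by the last. A counterpart of the first expansion appears in the induction over rotations in \cite[Section~4.3]{mcn1}.

The new point is to \emph{allow the starting vertex $i$ to belong to $S$}. Such a sum is analogous to a determinant with a repeated row. It need not vanish, but expanding by the last step shows that it is nonnegative. Now Gaussian elimination at an endpoint $w\in S$ subtracts a nonnegative multiple of row $w$ from each row. In the expansion by the first step, what is subtracted is exactly a nonnegative multiple of a sum starting at $w$, so it can be discarded in a lower bound. This bounds a path sum of $A$ from below by a positive multiple of a path sum of the Schur complement, with $k$ lowered by one.

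\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sub:paths} defines the path sums, relates them to hook immanants, and gives their two expansions. Section~\ref{sub:schur} treats the Schur complement. Section~\ref{sub:proof} contains the induction and the proof of Theorem~\ref{thm}.

\section{Path sums and a comparison inequality}\label{sec:proof}

\subsection{Basic notation and path sums}\label{sub:paths}

Let $A=(a_{ij})_{i,j\in V}$ be a real matrix indexed by a finite totally ordered set $V$. We use two conventions.

\begin{enumerate}
\item \textbf{Sets.} We abbreviate $S\setminus\{l\}$ to $S-l$. The least and greatest elements of $V$ are its \emph{endpoints}.

\item \textbf{Submatrices.} If $I$ and $J$ are lists of elements of $V$, possibly with repetitions, then $A(I\mid J)$ has the rows $I$ and the columns $J$, in the order listed. A set is listed in increasing order. Thus $A(i,S\mid j,S)$ is the principal submatrix $A[S]=A(S\mid S)$ bordered by row $i$ and column $j$. We set $\det A[\varnothing]=1$.
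\end{enumerate}

\begin{definition}\label{def}
For $i,j\in V$, $S\subseteq V$ and $0\leq k\leq|S|$, define the \emph{path sum}
\begin{equation}\label{eq:def}
 F_k^A(i,j;S)=\sum_{\substack{I\subseteq S\\|I|\leq k}}(-1)^{k-|I|}\det A[I]
 \sum_{(t_1,\ldots,t_d)}a_{it_1}a_{t_1t_2}\cdots a_{t_dj}.
\end{equation}
The inner sum runs over all orderings of $S\setminus I$, and it is $a_{ij}$ when $I=S$. The vertices $i$ and $j$ may coincide, and they may belong to $S$.
\end{definition}

The sums $F_k^A(v,v;V-v)$ are the marked cycle sums of \cite{dwg}. The first lemma is the form of Stembridge's hook formula \cite{ste} that is used there.

\begin{lemma}\label{lem:hook}
If $a\geq2$, $k\geq0$, $n=a+k$ and $V=\{1,\ldots,n\}$, then
\[
 \phi^{(a,1^k)}[A]=\sum_{v\in V}F_k^A(v,v;V-v).
\]
\end{lemma}

\begin{proof}
The power sums $p_q$ and the elementary symmetric functions $e_r$ satisfy $p_n=m_{(n)}$ and, since $n-k\geq2$,
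\[
 p_{n-r}e_r=m_{(n-r,1^r)}+m_{(n-r+1,1^{r-1})}\qquad(1\leq r\leq k).
\]
Hence $m_{(a,1^k)}=\sum_{r=0}^k(-1)^{k-r}p_{n-r}e_r$.

Under the Frobenius characteristic \cite[Section~I.7]{mac}, $e_r$ corresponds to the sign character, $p_q$ corresponds to $q$ times the indicator function of the $q$-cycles in $\Sym_q$, and multiplication corresponds to induction. So the class function with characteristic $p_{n-r}e_r$ takes the value $(n-r)\sum_I\operatorname{sgn}(\sigma|_I)$ at $\sigma$, where $I$ runs over the $r$-subsets whose complement is a single cycle of $\sigma$. Each cycle on $V\setminus I$ arises from $n-r$ orderings $(v,t_1,\ldots,t_d)$ of $V\setminus I$. The immanant of this class function is therefore
\[
 \sum_{|I|=r}\det A[I]\sum_{(v,t_1,\ldots,t_d)}a_{vt_1}a_{t_1t_2}\cdots a_{t_dv}.
\]
Multiply by $(-1)^{k-r}$, sum over $0\leq r\leq k$, and group the terms by $v$.
\end{proof}

A path sum is a determinant when $S$ is as small as possible. Otherwise it can be shortened from either end.

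\begin{lemma}\label{lem:steps}
If $|S|=k$, then
\begin{equation}\label{eq:base}
 F_k^A(i,j;S)=\det A(i,S\mid j,S).
\end{equation}
If $|S|>k$, then
\begin{align}
 F_k^A(i,j;S)&=\sum_{l\in S}a_{il}\,F_k^A(l,j;S-l),\label{eq:first}\\
 F_k^A(i,j;S)&=\sum_{l\in S}F_k^A(i,l;S-l)\,a_{lj}.\label{eq:last}
\end{align}
\end{lemma}

\begin{proof}
Let $|S|=k$, and group the permutations in the expansion of $\det A(i,S\mid j,S)$ by their cycle through the border position. A cycle whose other elements are $t_1,\ldots,t_d\in S$, in this order, contributes $(-1)^da_{it_1}\cdots a_{t_dj}$. The permutations of the remaining set $I\subseteq S$ contribute $\det A[I]$. Since $d=k-|I|$, the total is \eqref{eq:def}.

If $|S|>k$, then $d\geq1$ in every term of \eqref{eq:def}. Grouping the terms by $l=t_1$ gives \eqref{eq:first}, and grouping them by $l=t_d$ gives \eqref{eq:last}.
\end{proof}

\subsection{Schur complements at an endpoint}\label{sub:schur}

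We need the following standard facts about one step of Gaussian elimination; compare \cite[Section~2.2]{dwg}. We keep the Schur complement indexed by all of $V$, so that its row $w$ and column $w$ are zero.

\begin{lemma}\label{lem:schur}
Let $A\in\TP_{k+1}$ with $k\geq1$, let $w$ be an endpoint of $V$, and put $s=a_{ww}$.
\begin{enumerate}[label=(\alph*)]
\item If $s=0$, then $\prod_{i\in V}a_{i\sigma(i)}=0$ for every permutation $\sigma$ of $V$.
\item If $s>0$, define $C=(c_{ij})_{i,j\in V}$ by $c_{ij}=a_{ij}-a_{iw}a_{wj}/s$. Then $C\in\TP_k$, and any two lists $I,J$ of equal length satisfy
\begin{equation}\label{eq:schur}
 \det A(I,w\mid J,w)=s\det C(I\mid J).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i,j\neq w$, the minor on the rows $\{i,w\}$ and the columns $\{j,w\}$ equals $-a_{iw}a_{wj}$, because $w$ is an endpoint. This minor and the entries are nonnegative, so $a_{iw}a_{wj}=0$. Each product in the statement has either $a_{ww}$ or some such $a_{iw}a_{wj}$ as a factor.

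(b) Using the last row of $A(I,w\mid J,w)$ to clear the rest of its last column gives \eqref{eq:schur}. Now let $I,J$ be sets of the same size, at most $k$. If either contains $w$, then $\det C(I\mid J)=0$. Otherwise, sorting the lists $I,w$ and $J,w$ leaves $w$ last in both or moves it to the front of both. The left side of \eqref{eq:schur} thus equals a minor of $A$ of order at most $k+1$, and so $\det C(I\mid J)\geq0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

The theorem needs only part (c) of the next proposition. Parts (a) and (b) carry the induction.

\begin{proposition}\label{prop}
Let $k\geq0$ and $A\in\TP_{k+1}$. Let $i,j\in V$, and let $S\subseteq V$ with $|S|\geq k$.
\begin{enumerate}[label=(\alph*)]
\item If $i\in S$, then $F_k^A(i,j;S)\geq0$.
\item If $k\geq1$ and $w\in S$ is an endpoint of $V$ with $s=a_{ww}>0$, then, with $C$ as in Lemma~\ref{lem:schur},
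\[
 F_k^A(i,j;S)\geq s\,F_{k-1}^C(i,j;S-w).
\]
\item If $i\notin S$, then $F_k^A(i,i;S)\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the three statements together by induction on $|S|$, for all $V,A,k,i,j$.

Suppose first that $|S|=k$, which covers the case $S=\varnothing$, and apply \eqref{eq:base}. In (a) the determinant has two equal rows, and in (c) it equals a principal minor of order $k+1$. In (b), move the index $w\in S$ to the end of both the row list and the column list. Then \eqref{eq:schur}, together with \eqref{eq:base} for $C$, gives equality.

Now let $|S|>k$. We prove (a), (b) and (c) in this order.

\smallskip
(a) Use \eqref{eq:last}. The entries $a_{lj}$ are nonnegative. So are the sums $F_k^A(i,l;S-l)$, by the induction hypothesis (a) when $l\neq i$ and by the induction hypothesis (c) when $l=i$.

\smallskip
(b) Substitute $a_{il}=c_{il}+(a_{iw}/s)\,a_{wl}$ in \eqref{eq:first}. Using $c_{iw}=0$, and \eqref{eq:first} again with $w$ in place of $i$, we get
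\begin{equation}\label{eq:split}
 F_k^A(i,j;S)=\sum_{l\in S-w}c_{il}\,F_k^A(l,j;S-l)+\frac{a_{iw}}{s}\,F_k^A(w,j;S).
\end{equation}
The last term is nonnegative by (a), since $w\in S$. In the other terms $c_{il}\geq0$ by Lemma~\ref{lem:schur}(b), and $w\in S-l$. The induction hypothesis (b), followed by \eqref{eq:first} for $C$, therefore gives
\[
 F_k^A(i,j;S)\geq s\sum_{l\in S-w}c_{il}\,F_{k-1}^C(l,j;S-w-l)
 =s\,F_{k-1}^C(i,j;S-w).
\]

\smallskip
(c) If $k=0$, then \eqref{eq:def} is a sum of products of entries of $A$, hence nonnegative. Let $k\geq1$. Passing to a principal submatrix, we may assume that $V=S\cup\{i\}$. Then $V$ has two distinct endpoints, and at least one of them, say $w$, lies in $S$. Put $s=a_{ww}$. By \eqref{eq:def}, $F_k^A(i,i;S)$ is a linear combination of products $\prod_{l\in V}a_{l\sigma(l)}$ over permutations $\sigma$ of $V$. If $s=0$, it therefore vanishes by Lemma~\ref{lem:schur}(a). If $s>0$, then (b) and the induction hypothesis (c) for $C\in\TP_k$ give
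\[
 F_k^A(i,i;S)\geq s\,F_{k-1}^C(i,i;S-w)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
If $a=1$, then $n=k+1$ and $m_{(1^n)}=e_n$, so the immanant is $\det A\geq0$. If $a\geq2$, then by Lemma~\ref{lem:hook} the immanant is $\sum_{v\in V}F_k^A(v,v;V-v)$, and each term is nonnegative by Proposition~\ref{prop}(c).
\end{proof}

\end{document}
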